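\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Anderson stochastic quantization: a short proof]
{A short proof of well-posedness and invariance for the Anderson stochastic quantization equation}
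\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eulry, Mouzard and Robert constructed the $P(\Phi)_2$ measure of the Anderson Hamiltonian on a closed surface, and showed that its Langevin dynamics is almost surely global and preserves it. We give a short proof of their results, with the same truncation and the same range of exponents. It uses no paracontrolled calculus, no pointwise bound on the Green's function, no variational formula and no comparison of spectral multipliers. Every property of the Anderson Hamiltonian that we need is proved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Langevin dynamics in a white noise environment}
Fix a closed Riemannian surface $\M$, with Laplace--Beltrami operator $\Delta\le0$, and a real polynomial $F$ of degree $2m\ge2$ with positive leading coefficient. Put $f=F'$. This paper concerns the equation
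\begin{equation}\label{SQE}
\partial_tu+\cH u+f(u)=\sqrt2\,\zeta,\qquad u(0)=u_0 .
\end{equation}
Here $\zeta$ is a space-time white noise, and $\cH$ is the Anderson Hamiltonian, formally $-\Delta+\xi$ for a spatial white noise $\xi$ independent of $\zeta$. Both the operator and the nonlinearity have to be renormalized.

Without $\xi$, the Gibbs measure of \eqref{SQE} goes back to Nelson \cite{Nelson}, see \cite{GJ,Simon}, and strong solutions to Da Prato and Debussche \cite{DPD}. The operator $\cH$ was built by paracontrolled calculus on the torus \cite{AC,GUZ} and on surfaces \cite{Mouzard,BDM}. The constructions in \cite{MvZ,MO} use instead the exponential transform of Hairer and Labb\'e \cite{HL}.

Equation \eqref{SQE} was solved by Eulry, Mouzard and Robert \cite{EMR}, and the three theorems below are theirs. The cubic wave equation is treated in \cite{BDZ}. For the cubic equation on the torus, Eulry and Mouzard \cite{EM} later obtained global solutions for all data and ergodicity, building on the Wick powers of \cite{EMR} and on paracontrolled calculus. Chen and Yang \cite{CY} construct solutions and an invariant measure when the linear part generates a Markov semigroup with two-sided heat kernel bounds. Our purpose is to give a simpler proof of the results of \cite{EMR}.

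\subsection{Main results and outline of the proof}
We write $H^s$ for the Sobolev spaces and $(\Cc^\alpha,\|\cdot\|_\alpha)$ for the separable H\"older--Besov spaces on $\M$, see Appendix~\ref{SEC:tools}. Let
\begin{equation}\label{Hdelta}
\cH_\delta=-\Delta+\xi_\delta+c_\delta,\qquad \xi_\delta=e^{\delta\Delta}\xi,
\end{equation}
where the $c_\delta$ are deterministic smooth functions such that $c_\delta-\frac1{4\pi}|\log\delta|$ converges in $\Cc^{-\kappa}$ as $\delta\to0$, for every $\kappa>0$. This covers both the constant counterterm and the Wick counterterm used in \cite{EMR}, see \cite[Section 3]{BDM}. The operator $\cH$ is the norm resolvent limit of $\cH_\delta$, in probability, shifted by a constant so that its eigenvalues satisfy $0<\lambda_0\le\lambda_1\le\cdots$. Let $(\varphi_n)$ be an orthonormal basis of eigenfunctions. As in \cite{EMR}, we work with a fixed realization of $\xi$ in a set of full probability, and $\Prob$ denotes the law of $\zeta$.

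Let $\mu$ be the centered Gaussian measure with covariance $\cH^{-1}$. It is the law at each time of
\[
Z(t)=\sqrt2\int_{-\infty}^te^{-(t-t')\cH}\zeta(dt').
\]
Take a real $\psi\in\mathcal S(\R)$ with $\psi(0)=1$, and for integers $N\ge1$ set
\[
\bP_N=\psi(N^{-2}\Delta),\qquad \sigma_N^2(x)=\int|\bP_Nu(x)|^2\,d\mu(u).
\]
The Hermite polynomials are given by $e^{ty-ct^2/2}=\sum_k h_k(y;c)\,t^k/k!$. Replacing each monomial $y^k$ of $F$ by $h_k(y;\sigma_N^2(x))$ gives a polynomial $F_N^\diamond$, and we use the same notation for other polynomials. This operation commutes with $\partial_y$, since $\partial_yh_k=kh_{k-1}$. The truncated potential and Gibbs measure are
\[
V_N(u)=\int_\M F_N^\diamond(\bP_Nu)\,dx,\qquad d\rho_N=\mathcal Z_N^{-1}e^{-V_N}d\mu ,
\]
where $\mathcal Z_N$ is the normalizing constant.

\begin{theorem}\label{THM:measure}
The measures $\rho_N$ converge in total variation to a probability measure $\rho$ equivalent to $\mu$.
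\end{theorem}

The $L^2$ gradient of $V_N$ is $b_N(u)=\bP_Nf_N^\diamond(\bP_Nu)$. The truncated equation and its limit read
\begin{align}
\partial_tu_N+\cH u_N+b_N(u_N)&=\sqrt2\,\zeta,& u_N(0)&=u_0,\label{trunc}\\
\partial_tu+\cH u+f^\diamond(u)&=\sqrt2\,\zeta,& u(0)&=u_0,\label{limit}
\end{align}
where $f^\diamond(u)=\lim_Nb_N(u)$. They are understood in the mild form \eqref{mild} below. Throughout the paper we fix
\begin{equation}\label{range}
0<\eps<\sigma<1\qquad\text{with}\qquad a:=\frac{\sigma+\eps}2<\frac1{2m-1},
\end{equation}
which is exactly the range allowed in \cite{EMR}. Let $X_T$ be the Banach space of functions $w\in C([0,T];\Cc^{-\eps})\cap C((0,T];\Cc^\sigma)$ with finite norm
\[
\|w\|_{X_T}=\sup_{0\le t\le T}\|w(t)\|_{-\eps}+\sup_{0<t\le T}t^a\|w(t)\|_\sigma .
\]

\begin{theorem}\label{THM:local}
The following holds $\Prob$-almost surely, for all $u_0\in\Cc^{-\eps}$. For every $N$ and every $T>0$, equation \eqref{trunc} has a unique solution $u_N\in Z+X_T\subset C([0,T];\Cc^{-\eps})$. For every sufficiently small $T>0$, equation \eqref{limit} has a unique solution $u\in Z+X_T$, and $\|u_N-u\|_{X_T}\to0$.
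\end{theorem}

\begin{theorem}\label{THM:global}
For $\rho\otimes\Prob$-almost every $(u_0,\zeta)$ and every $T>0$, equation \eqref{limit} has a unique solution $u\in Z+X_T$, and $\|u_N-u\|_{X_T}\to0$. Under $\rho\otimes\Prob$, the law of $u(t)$ is $\rho$ for all $t\ge0$.
\end{theorem}

The operator enters the proofs only through the next statement.

\begin{proposition}\label{PROP:H}
For almost every $\xi$, the following properties hold.
\begin{enumerate}
\item[(i)] For $|s|<1$, the Hilbert space with norm $\|\cH^{s/2}u\|_{L^2}$ is $H^s$, with equivalent norms.
\item[(ii)] For $-1<\beta\le\alpha<1$, the semigroup $e^{-t\cH}$ is strongly continuous on $\Cc^\beta$, and
\[
\|e^{-t\cH}u\|_\alpha\les_Tt^{-\frac{\alpha-\beta}2}\|u\|_\beta,\qquad 0<t\le T.
\]
\item[(iii)] For $0<s<1$ and $0<h\le\infty$, the kernel $G_h$ of $\int_0^he^{-t\cH}dt$ satisfies
\[
\sup_{x\in\M}\|G_h(x,\cdot)\|_{H^s}\les(h\wedge1)^{\frac{1-s}4}.
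\]
\end{enumerate}
\end{proposition}

From \cite{DPD,EMR} we keep the decomposition $u=Z+w$, and the use of an invariant measure to bound solutions, which goes back to Bourgain \cite{Bourgain}. The proof is shorter than that of \cite{EMR} for four reasons.
\begin{enumerate}
\item The conjugation of $\cH$ is a multiplication by a function, rather than a paracontrolled map. Parts (i) and (ii) then follow from the product rules, and they imply (iii).
\item By (iii), the truncated covariances converge in every $L^p(\M^2)$ at a polynomial rate. This suffices both for the Wick powers and for Nelson's bound. It replaces the comparison with the Green's function of $1-\Delta$ and the Bou\'e--Dupuis formula.
\item The finite-dimensional approximation is removed at fixed $N$, in a Hilbert space where the sharp spectral projectors of $\cH$ converge. No estimate has to be uniform in two cutoffs. This removes the Helffer--Sj\"ostrand comparison of multipliers, together with the doubly truncated Wick powers and partition functions.
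\item A single fixed point on an arbitrary interval $[0,T]$ shows that $u_N-Z$ converges in $X_T$ as soon as it has a bounded subsequence. Theorem~\ref{THM:global} then follows from Fatou's lemma, with no blow-up criterion and no iteration in time.
\end{enumerate}

\begin{remark}
The individual tools are known. The construction of $\cH$ in Section~\ref{SEC:form} follows \cite{HL,MvZ,MO}. Versions of (i) and (ii) are in \cite{GUZ,BDM,EMR}, and comparing semigroups by Duhamel's formula is the method of \cite{BDM}. Estimating Wick powers by $L^p$ norms of the covariance is classical \cite{GJ,Simon}. So is the Galerkin method for gradient systems \cite{DPZ}, and so are cutoffs and exponential weights in fixed point arguments. Our contribution is to observe that these tools suffice.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{SEC:stoch} deals with the Wick powers and Theorem~\ref{THM:measure}, and Section~\ref{SEC:dyn} with Theorems~\ref{THM:local} and~\ref{THM:global}. Proposition~\ref{PROP:H} is proved in Section~\ref{SEC:H}, which depends only on Section~\ref{SEC:chaos} and on the standard facts about $\Delta$ listed as (A1)--(A4) in Appendix~\ref{SEC:tools}.

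\section{The stochastic objects}\label{SEC:stoch}

\subsection{Wick powers and Wiener chaos}\label{SEC:chaos}
For a centered Gaussian variable $g$, let $g^{\diamond k}=h_k(g;\E g^2)$. We use two classical facts \cite[Chapter I]{Simon}. If $(g_1,g_2)$ is a centered Gaussian vector, then
\begin{equation}\label{wick}
\E[g_1^{\diamond k}g_2^{\diamond k}]=k!\,\E[g_1g_2]^k .
\end{equation}
If $S$ has degree at most $k$, meaning that it lies in the sum of the Wiener chaoses of order at most $k$, then
\begin{equation}\label{hyper}
\|S\|_{L^r(\Omega)}\le r^{k/2}\|S\|_{L^2(\Omega)},\qquad r\ge2 .
\end{equation}

\begin{lemma}\label{LEM:chaos}
Let $0<\kappa<1$, $4/\kappa<p<\infty$, $k\ge1$ and $1\le r<\infty$.
\begin{enumerate}
\item[(a)] Let $\Psi$ be a random distribution and $K\in L^p(\M^2)$. Assume that for all smooth $g$, the variable $\langle\Psi,g\rangle$ has degree at most $k$ and $\E\langle\Psi,g\rangle^2=\langle K,g\otimes g\rangle$. Then $\Psi\in\Cc^{-\kappa}$ almost surely, and
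\[
\|\Psi\|_{L^r(\Omega;\Cc^{-\kappa})}^2\les\|K\|_{L^p(\M^2)} .
\]
\item[(b)] Let $\phi_1,\phi_2$ be smooth, centered, jointly Gaussian fields. Assume that the four kernels $K_{ij}(x,y)=\E[\phi_i(x)\phi_j(y)]$ are within distance $\eta$ of some $K$ in $L^{kp}(\M^2)$. Then
\[
\|\phi_1^{\diamond k}-\phi_2^{\diamond k}\|_{L^r(\Omega;\Cc^{-\kappa})}^2\les\eta\,\big(\eta+\|K\|_{L^{kp}}\big)^{k-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\ge p$. For the Littlewood--Paley blocks $Q_j$, H\"older's inequality and (A1) give $\E|Q_j\Psi(x)|^2\les2^{4j/p}\|K\|_{L^p}$. By Bernstein's inequality and \eqref{hyper},
\[
\|Q_j\Psi\|_{L^r(\Omega;L^\infty)}\les2^{2j/r}\|Q_j\Psi\|_{L^r(\Omega\times\M)}\les2^{4j/p}\|K\|_{L^p}^{1/2}.
\]
So $\sum_jQ_j\Psi$ converges absolutely in $L^r(\Omega;\Cc^{-\kappa})$, which proves (a). By \eqref{wick}, the field in (b) has covariance $k!\,(K_{11}^k-K_{12}^k-K_{21}^k+K_{22}^k)$. Apply (a) and H\"older's inequality.
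\end{proof}

\subsection{Renormalized powers of the free field}
By Proposition~\ref{PROP:H}(i), the min-max principle and Weyl's law for $\Delta$, we have $\lambda_n\simeq n+1$. Hence the eigenfunction expansions defining $\mu$ and $Z(t)$ converge in mean square in $H^{-s}$ for $0<s<1$. The covariance kernel of $\mu$ is $G:=G_\infty$. Proposition~\ref{PROP:H}(iii) and the embedding $H^{1-2/p}\subset L^p$ give
\begin{equation}\label{GLp}
\|G_h\|_{L^p(\M^2)}\les(h\wedge1)^{\frac1{2p}},\qquad 2<p<\infty .
\end{equation}
By Lemma~\ref{LEM:chaos}(a), $\mu$ is therefore carried by $\Cc^{-\kappa}$ for every $\kappa>0$.

\begin{proposition}\label{PROP:wick}
For $k\ge1$ and $0<\kappa<1$, there are $\theta>0$ and a random distribution $u^{\diamond k}$ such that, for every $r<\infty$,
\begin{equation}\label{rate}
\|(\bP_Nu)^{\diamond k}-u^{\diamond k}\|_{L^r(\mu;\Cc^{-\kappa})}\les_rN^{-\theta}.
\end{equation}
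Moreover, $\|\sigma_N\|_{L^\infty}\les_\eta N^\eta$ for every $\eta>0$.
\end{proposition}

\begin{proof}
For $2<p<\infty$, (A1), (A2) and Proposition~\ref{PROP:H}(iii) give, uniformly in $x$,
\[
\|(1-\bP_N)G(x,\cdot)\|_{L^p}\les N^{-1/p}\|G(x,\cdot)\|_{H^{1-1/p}}\les N^{-1/p}.
\]
Since $G$ is symmetric and the $\bP_N$ are uniformly bounded on $L^p$, it follows that
\[
\|(\bP_N\otimes\bP_M)G-G\|_{L^p(\M^2)}\les(N\wedge M)^{-1/p}.
\]
Lemma~\ref{LEM:chaos}(b), with $\phi_1=\bP_Nu$, $\phi_2=\bP_Mu$ and $K=G$, shows that $(\bP_Nu)^{\diamond k}$ is Cauchy at a polynomial rate independent of $r$. This is \eqref{rate}. Finally, H\"older's inequality and (A1) give $\sigma_N^2(x)=(\bP_N\otimes\bP_N)G(x,x)\les N^{4/p}\|G\|_{L^p}$, and $p$ is arbitrarily large.
\end{proof}

\begin{corollary}\label{COR:Z}
The process $Z$ has a version such that, almost surely, for all $k$, $\kappa>0$ and $q,T<\infty$, we have $Z\in C([0,T];\Cc^{-\kappa})$ and $(\bP_NZ)^{\diamond k}\to Z^{\diamond k}$ in $L^q([0,T];\Cc^{-\kappa})$.
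\end{corollary}

\begin{proof}
Since $Z(t)$ has law $\mu$, \eqref{rate} gives
\[
\E\|(\bP_NZ)^{\diamond k}-Z^{\diamond k}\|^r_{L^r([0,T];\Cc^{-\kappa})}\les TN^{-r\theta}.
\]
This is summable in $N$ for large $r$, which proves the convergence. The covariance operator of $Z(t+h)-Z(t)$ is $2(1-e^{-h\cH})\cH^{-1}$, whose kernel is $2G_h$ (compare \cite[Section 2]{EM}). By \eqref{GLp} and Lemma~\ref{LEM:chaos}(a), this increment is $O(h^{1/(4p)})$ in $L^r(\Omega;\Cc^{-\kappa})$, for a fixed $p$ and every $r$. Kolmogorov's criterion gives the continuity.
\end{proof}

\subsection{Convergence of the truncated Gibbs measures}
By \eqref{rate} tested against the function $1$, there are $\theta>0$ and $V$ such that $\|V_N-V\|_{L^r(\mu)}\les_rN^{-\theta}$ for all $r<\infty$. Taking $r>1/\theta$ shows that $V_N\to V$ also $\mu$-almost surely.

\begin{proposition}\label{PROP:nelson}
We have $e^{-V_N}\to e^{-V}>0$, $\mu$-almost surely and in $L^r(\mu)$ for all $r<\infty$.
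\end{proposition}

\begin{proof}
We follow Nelson \cite{Nelson}. The expression $F_N^\diamond(y)$ is a fixed polynomial in $(y,\sigma_N)$ of total degree $2m$, in which $y^{2m}$ has a positive coefficient. Young's inequality gives $F_N^\diamond\ge-C(1+\sigma_N^{2m})$. With $\eta=\theta/(2m)$, Proposition~\ref{PROP:wick} then yields
\[
V_N\ge-C_0N^\eta .
\]
For $M\ge N$ and $r\ge2$, \eqref{hyper} gives $\|V_M-V_N\|_{L^r(\mu)}\le Cr^mN^{-\theta}$. Markov's inequality, with $r$ a small multiple of $N^{2\eta}$, shows that
\[
\mu(V_M<-C_0N^\eta-1)\le\mu(|V_M-V_N|>1)\le Ce^{-cN^{2\eta}}.
\]
For $M<N$ the event on the left is empty. Hence, for every $r<\infty$,
\[
\sup_M\int e^{-rV_M}d\mu\le e^{r(C_0+1)}+C\sum_{N\ge1}e^{r(C_0(N+1)^\eta+1)}e^{-cN^{2\eta}}<\infty .
\]
The claim follows by uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:measure}]
We have $\mathcal Z_N\to\mathcal Z=\int e^{-V}d\mu\in(0,\infty)$. So the densities of $\rho_N$ converge in $L^1(\mu)$ to the positive density $\mathcal Z^{-1}e^{-V}$.
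\end{proof}

\section{Well-posedness and invariance}\label{SEC:dyn}

Put $\ell=2m-1$. By \eqref{range} we can fix $1<q<\infty$, with conjugate exponent $q'$, such that
\[
\gamma:=\tfrac12\big(\tfrac1{q'}-\ell a\big)>0 .
\]
We work on the event of Corollary~\ref{COR:Z}. Taylor's formula gives $b_N(Z+w)=\bff_N(w)$, where
\[
\bff_N(w)=\bP_N\sum_{j=0}^\ell\Xi_{N,j}\,(\bP_Nw)^j,\qquad \Xi_{N,j}=\frac1{j!}(f^{(j)})_N^\diamond(\bP_NZ).
\]
Each $\Xi_{N,j}$ converges to a limit $\Xi_{\infty,j}$ in $L^q([0,T];\Cc^{-\eps})$, for all $T$. With $\bP_\infty=\mathrm{Id}$, the same formula defines $\bff_\infty(w)$. We check in \eqref{fconv} that it is the limit of $\bff_N(w)$, that is, $f^\diamond(Z+w)$. Write
\[
w_0=u_0-Z(0),\qquad \I g(t)=\int_0^te^{-(t-t')\cH}g(t')\,dt'.
\]
By definition, $Z+w$ solves \eqref{trunc} (for $N<\infty$) or \eqref{limit} (for $N=\infty$) when
\begin{equation}\label{mild}
w=e^{-t\cH}w_0-\I\bff_N(w).
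\end{equation}
By Proposition~\ref{PROP:H}(ii), $e^{-t\cH}w_0$ belongs to $X_T$, with norm $\les_T\|w_0\|_{-\eps}$.

\subsection{The truncated dynamics}
In this subsection $N$ is finite and fixed, and constants may depend on it. We denote by $\mathbf E$ the expectation over $(u_0,\zeta)$ with law $\mu\otimes\Prob$.

\begin{proposition}\label{PROP:trunc}
For every $u_0\in\Cc^{-\eps}$, equation \eqref{trunc} has a solution $u_N=Z+w_N$, with $w_N\in X_T$ for all $T$. For $t\ge0$ and Borel functions $\phi\ge0$ on $\Cc^{-\eps}$,
\begin{equation}\label{invN}
\mathbf E\big[e^{-V_N(u_0)}\phi(u_N(t))\big]=\int e^{-V_N}\phi\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$ and $s\in(\eps,1)$. Since $\bP_N$ is smoothing, $V_N$ is smooth on $H^{-s}$, and $b_N:H^{-s}\to\Cc^\sigma\subset L^2$ is Lipschitz on bounded sets. Let $\Pi_K$ be the spectral projector onto the span of $\varphi_0,\dots,\varphi_K$. The linear solution $z=Z+e^{-t\cH}w_0$ lies in $C([0,T];H^{-s})$, and $\Pi_Kz\to z$ in this space by Proposition~\ref{PROP:H}(i).

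\emph{Existence.} In the range of $\Pi_K$, consider the ordinary differential equation
\[
\dot y_K+\cH y_K+\Pi_Kb_N(\Pi_Kz+y_K)=0,\qquad y_K(0)=0 .
\]
As a polynomial in $y$, the expression $f_N^\diamond(c+y)\,y$ has even degree and a fixed positive leading coefficient. So it is bounded below, uniformly for $x\in\M$ and $c$ in a bounded set. The functions $\bP_N\Pi_Kz$ are uniformly bounded on $[0,T]\times\M$, whence
\[
\frac12\frac d{dt}\|y_K\|_{L^2}^2\le-\int_\M f_N^\diamond(\bP_N\Pi_Kz+\bP_Ny_K)\,\bP_Ny_K\,dx\le C .
\]
Thus $y_K$ exists on $[0,T]$ and is bounded in $L^2$ uniformly in $K$. For $K'\ge K$, Duhamel's formula and the bound $\|e^{-t\cH}(\Pi_{K'}-\Pi_K)\|_{L^2\to L^2}\le e^{-t\lambda_K}$ give
\[
\|(y_K-y_{K'})(t)\|_{L^2}\les\int_0^t\|y_K-y_{K'}\|_{L^2}\,dt'+\|(\Pi_K-\Pi_{K'})z\|_{C([0,T];H^{-s})}+\lambda_K^{-1}.
\]
By Gr\"onwall's lemma, $y_K$ converges in $C([0,T];L^2)$, and its limit satisfies $y=-\I b_N(z+y)$. Since $b_N(z+y)\in C([0,T];\Cc^\sigma)$, Proposition~\ref{PROP:H}(ii) gives $y\in C([0,T];\Cc^\sigma)$. So $u_N=z+y$ is the required solution. It is measurable in $(u_0,\zeta)$ by construction.

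\emph{Invariance.} Under $\mu\otimes\Prob$, the coordinates of $z$ are independent stationary Ornstein--Uhlenbeck processes, $dz_n=-\lambda_nz_n\,dt+\sqrt2\,dB_n$. Hence $v=\Pi_Kz+y_K$ solves the finite-dimensional equation
\[
dv=-\nabla U(v)\,dt+\sqrt2\,dB,\qquad U(v)=\tfrac12\langle v,\cH v\rangle+V_N(v).
\]
It is classical that a non-explosive diffusion of this form, with $U$ smooth, preserves the measure $e^{-U}dv$; see \cite[Section 2.2]{Royer}. The remaining part $(1-\Pi_K)z$ is stationary and independent of $v$. So for bounded continuous $\phi$ on $H^{-s}$,
\[
\mathbf E\big[e^{-V_N(\Pi_Ku_0)}\phi(z(t)+y_K(t))\big]=\int e^{-V_N(\Pi_Ku)}\phi(u)\,d\mu(u).
\]
As $V_N$ is continuous and bounded below, dominated convergence gives \eqref{invN} for these $\phi$. This is an equality of two finite Borel measures on $H^{-s}$. It gives the general case, because Borel subsets of the separable space $\Cc^{-\eps}$ are Borel in $H^{-s}$.
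\end{proof}

\subsection{Pathwise convergence and local well-posedness}
Let $E_T$ be the space with norm $\|g\|_{E_T}=\|t^{\ell a}g\|_{L^q([0,T];\Cc^{-\eps})}$. It embeds in $L^1([0,T];\Cc^{-\eps})$.

\begin{lemma}\label{LEM:duhamel}
The operator $\I$ maps $E_T$ to $X_T$. For $T\le T_0$ and $\lambda>0$,
\[
\|e^{-\lambda t}\I g\|_{X_T}\les_{T_0}(T/\lambda)^\gamma\,\|e^{-\lambda t}g\|_{E_T}.
\]
In particular, the choice $\lambda=1/T$ gives $\|\I g\|_{X_T}\les_{T_0}T^{2\gamma}\|g\|_{E_T}$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{PROP:H}(ii), the inequality $e^{-\lambda(t-t')}\le(\lambda(t-t'))^{-\gamma}$, and H\"older's inequality. At time $t$, the two terms of the $X_T$ norm are bounded, for $c=0$ and $c=a$ respectively, by a multiple of $\|e^{-\lambda t}g\|_{E_T}$ times
\[
\lambda^{-\gamma}t^c\Big(\int_0^t(t-t')^{-(c+\gamma)q'}(t')^{-\ell aq'}dt'\Big)^{1/q'}=C(t/\lambda)^\gamma .
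\]
The integral converges because $(\ell a+\gamma)q'<1$. The continuity of $\I g$ in time is clear for $g\in C([0,T];\Cc^\sigma)$, and such $g$ are dense in $E_T$.
\end{proof}

\begin{proposition}\label{PROP:criterion}
Let $u_0\in\Cc^{-\eps}$ and $T>0$.
\begin{enumerate}
\item[(a)] For each $N\le\infty$, equation \eqref{mild} has at most one solution in $X_T$.
\item[(b)] If $\liminf_N\|w_N\|_{X_T}<\infty$, then the whole sequence $w_N$ converges in $X_T$ to a solution of \eqref{mild} with $N=\infty$.
\item[(c)] If $T$ is small enough, then $\sup_N\|w_N\|_{X_T}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R>0$. For $w\in X_T$, let $\pi w(t)$ be the radial retraction of $w(t)$ onto the ball of radius $Rt^{-a}$ in $\Cc^\sigma$. This retraction is $2$-Lipschitz, and $\pi w=w$ if $\|w\|_{X_T}\le R$. For $N\le\infty$, set
\[
\Phi_N(w)=e^{-t\cH}w_0-\I\bff_N(\pi w).
\]
The functions $A_N(t)=\sum_j\|\Xi_{N,j}(t)\|_{-\eps}$ are bounded in $L^q(0,T)$ uniformly in $N$. Since $\sigma>\eps$, (A1) and (A3) give
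\begin{equation}\label{fbounds}
\begin{aligned}
t^{\ell a}\|\bff_N(\pi w)(t)\|_{-\eps}&\le C_RA_N(t),\\
t^{\ell a}\|\bff_N(\pi w)(t)-\bff_N(\pi\tilde w)(t)\|_{-\eps}&\le C_RA_N(t)\,t^a\|w(t)-\tilde w(t)\|_\sigma ,
\end{aligned}
\end{equation}
with $C_R$ uniform in $N$ and in bounded $T$. By Lemma~\ref{LEM:duhamel}, for $\lambda$ large all the $\Phi_N$ are $\frac12$-contractions of $X_T$ for the equivalent norm $\|e^{-\lambda t}w\|_{X_T}$. Let $w_N^R$ be their fixed points. By construction,
\begin{equation}\label{key}
\text{if }\|w\|_{X_T}\le R,\text{ then $w$ solves \eqref{mild} if and only if }w=w_N^R .
\end{equation}
Taking $R$ larger than the norms of two solutions proves (a).

Next, for each $w\in X_T$,
\begin{equation}\label{fconv}
\bff_N(\pi w)\to\bff_\infty(\pi w)\quad\text{in }E_T .
\end{equation}
Indeed, replacing $\Xi_{N,j}$ by $\Xi_{\infty,j}$ costs at most $C_R\sum_j\|\Xi_{N,j}-\Xi_{\infty,j}\|_{L^q([0,T];\Cc^{-\eps})}$. After that replacement, dominated convergence applies, since $\bP_N\to\mathrm{Id}$ strongly on $\Cc^\sigma$ and on $\Cc^{-\eps}$. Consequently
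\[
\|e^{-\lambda t}(w_N^R-w_\infty^R)\|_{X_T}\le2\,\big\|e^{-\lambda t}\big(\Phi_N(w_\infty^R)-\Phi_\infty(w_\infty^R)\big)\big\|_{X_T}\to0 .
\]
For (b), choose $R$ such that $\|w_N\|_{X_T}\le R-1$ for infinitely many $N$. For these $N$ we have $w_N=w_N^R$, so $\|w_\infty^R\|_{X_T}\le R-1$. Hence $\|w_N^R\|_{X_T}\le R$ for all large $N$. By \eqref{key} and (a), $w_\infty^R$ solves the limit equation and $w_N=w_N^R$ for all large $N$.

For (c), let $T\le1$. Lemma~\ref{LEM:duhamel} and \eqref{fbounds} give
\[
\|w_N^R\|_{X_T}\le C\|w_0\|_{-\eps}+C_R'T^{2\gamma}\sup_M\|A_M\|_{L^q(0,1)} .
\]
With $R=C\|w_0\|_{-\eps}+1$ and $T$ small, this is at most $R$. Then $w_N=w_N^R$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:local}]
Combine Propositions~\ref{PROP:trunc} and~\ref{PROP:criterion}. The event of Corollary~\ref{COR:Z} does not depend on $u_0$.
\end{proof}

\subsection{Global solutions and invariance of the Gibbs measure}

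\begin{proof}[Proof of Theorem~\ref{THM:global}]
Fix an integer $T\ge1$. By \eqref{invN},
\[
\mathbf E\Big[e^{-V_N(u_0)}\int_0^T\|b_N(u_N(t))\|_{-\eps}^q\,dt\Big]=T\int e^{-V_N}\|b_N\|_{-\eps}^q\,d\mu .
\]
The right-hand side is bounded in $N$, by the Cauchy--Schwarz inequality and Propositions~\ref{PROP:wick} and~\ref{PROP:nelson}. Since $e^{-V_N(u_0)}$ converges almost surely to a positive limit, Fatou's lemma gives
\[
\liminf_N\|b_N(u_N)\|_{L^q([0,T];\Cc^{-\eps})}<\infty\qquad\mu\otimes\Prob\text{-almost surely}.
\]
On the other hand, \eqref{mild} and Lemma~\ref{LEM:duhamel} give
\[
\|w_N\|_{X_T}\les_T\|w_0\|_{-\eps}+\|b_N(u_N)\|_{L^q([0,T];\Cc^{-\eps})} .
\]
So Proposition~\ref{PROP:criterion}(b) applies for all $T$, almost surely for $\mu\otimes\Prob$ and hence for $\rho\otimes\Prob$. Together with Proposition~\ref{PROP:criterion}(a), this proves the first assertion.

Finally, let $N\to\infty$ in \eqref{invN}, with $\phi$ bounded and continuous on $\Cc^{-\eps}$. Since $e^{-V_N}\to e^{-V}$ in $L^1(\mu)$ and $u_N(t)\to u(t)$ almost surely, we get
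\[
\mathbf E\big[e^{-V(u_0)}\phi(u(t))\big]=\int e^{-V}\phi\,d\mu .
\]
Dividing by $\mathcal Z$ shows that $u(t)$ has law $\rho$ under $\rho\otimes\Prob$.
\end{proof}

\section{The Anderson Hamiltonian}\label{SEC:H}

It remains to construct $\cH$ and to prove Proposition~\ref{PROP:H}. In this section, expectations are taken over $\xi$.

\subsection{The exponential transform and the operator}\label{SEC:form}
Set
\[
Y_\delta=-(1-\Delta)^{-1}\xi_\delta,\qquad W_\delta=Y_\delta+|\nabla Y_\delta|^2-c_\delta .
\]
Since $\Delta Y_\delta=Y_\delta+\xi_\delta$, the chain rule gives
\begin{equation}\label{conj}
e^{-Y_\delta}\cH_\delta(e^{Y_\delta}v)=-\Delta v-2\nabla Y_\delta\cdot\nabla v-W_\delta v .
\end{equation}

\begin{lemma}\label{LEM:noise}
For $0<\kappa<1$, the pair $(Y_\delta,W_\delta)$ converges in $L^2(\Omega;\Cc^{1-\kappa}\times\Cc^{-\kappa})$ as $\delta\to0$.
\end{lemma}

\begin{proof}
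Let $D$ be a smooth vector field or $(1-\Delta)^{1/2}$. Then $\E[DY_\delta(x)DY_{\delta'}(y)]$ is the kernel of
\[
D(1-\Delta)^{-2}e^{(\delta+\delta')\Delta}D^* .
\]
As $\delta,\delta'\to0$, these operators converge in norm from $H^{-s}$ to $H^{2-s'}\subset C(\M)$, whenever $0<s<s'<1$. By duality their kernels converge in $L^\infty_xH^s_y$, hence in $L^p(\M^2)$ for all $p<\infty$. By Lemma~\ref{LEM:chaos}(b), $DY_\delta$ and $(DY_\delta)^{\diamond2}$ converge in $L^2(\Omega;\Cc^{-\kappa})$.

The choice $D=(1-\Delta)^{1/2}$ gives the claim for $Y_\delta$. Local orthonormal frames and a partition of unity provide finitely many vector fields $D_i$ with $|\nabla g|^2=\sum_i(D_ig)^2$. So $|\nabla Y_\delta|^2-\E|\nabla Y_\delta|^2$ converges as well.

For the mean, write $|\nabla Y_\delta|^2=\frac12\Delta(Y_\delta^2)-Y_\delta^2-Y_\delta\xi_\delta$. If $p_t(x)$ denotes the kernel of $e^{t\Delta}$ at $(x,x)$, this gives
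\[
\E|\nabla Y_\delta|^2=\int_0^\infty e^{-t}\big(\tfrac t2\Delta-t+1\big)p_{t+2\delta}\,dt .
\]
By (A4) and dominated convergence, this differs from $\frac1{4\pi}\int_0^\infty\frac{e^{-t}}{t+2\delta}\,dt$, and hence from $\frac1{4\pi}|\log\delta|$, by a uniformly convergent function. So $\E|\nabla Y_\delta|^2-c_\delta$ converges in $\Cc^{-\kappa}$.
\end{proof}

Every sequence $\delta\to0$ has a subsequence along which, almost surely, $(Y_\delta,W_\delta)$ converges to its limit $(Y,W)$ for all $\kappa$. We work along such a subsequence and fix such a realization. Then $e^{\pm Y_\delta}$ converges in $\Cc^{1-\kappa}$, and $g_\delta=e^{2Y_\delta}W_\delta$ converges in $\Cc^{-\kappa}$. For $v\in H^1$, \eqref{conj} and (A3) give
\begin{gather*}
\langle\cH_\delta e^{Y_\delta}v,e^{Y_\delta}v\rangle=\int_\M e^{2Y_\delta}|\nabla v|^2\,dx-\langle g_\delta v,v\rangle,\\
|\langle gv,v\rangle|\les\|g\|_{-1/4}\|v\|_{H^{1/2}}^2\le\|g\|_{-1/4}\|v\|_{L^2}\|v\|_{H^1}\qquad(g\in\Cc^{-1/4}).
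\end{gather*}
So for a large constant $L$, the operators $J_\delta=e^{Y_\delta}(\cH_\delta+L)e^{Y_\delta}:H^1\to H^{-1}$ are uniformly coercive, and they converge in norm to a coercive symmetric operator $J$.

Let $\cH_0+L$ be the self-adjoint operator of the closed form $\langle Je^{-Y}u,e^{-Y}u\rangle$ with domain $e^YH^1$. Its inverse is the compact operator $e^YJ^{-1}e^Y$, which is the norm limit on $L^2$ of $e^{Y_\delta}J_\delta^{-1}e^{Y_\delta}=(\cH_\delta+L)^{-1}$. Thus $\cH_0$ is the limit of \eqref{Hdelta}, and $\cH$ differs from it by a constant.

\begin{proof}[Proof of Proposition~\ref{PROP:H}(i)]
Multiplication by $e^Y$ is an isomorphism from $H^s$ onto the domain of $\cH^{s/2}$ for $s=0$ and $s=1$. By interpolation the same holds for $0\le s\le1$. For $s<1$ it is also an automorphism of $H^s$, by (A3). Negative $s$ follow by duality.
\end{proof}

\subsection{The semigroup and the Green's function}

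\begin{proof}[Proof of Proposition~\ref{PROP:H}(ii)]
Choose $0<\kappa<\frac14$ with $|\alpha|,|\beta|<1-2\kappa$, and put $\nu=1+2\kappa$. All constants below are independent of $\delta$. For smooth $u$, the function $v(t)=e^{-Y_\delta}e^{-t\cH_\delta}u$ is smooth. By \eqref{conj} and (A3),
\[
\|(\partial_t-\Delta)v\|_{-\kappa}=\|2\nabla Y_\delta\cdot\nabla v+W_\delta v\|_{-\kappa}\les\|v\|_\nu,\qquad \|v(0)\|_\beta\les\|u\|_\beta .
\]
For $\tau\le1$, let $S=\sup_{0<t\le\tau}t^{(\nu-\beta)/2}\|v(t)\|_\nu$, which is finite. For $\beta\le r\le\nu$ and $t\le\tau$, Duhamel's formula and (A4) give
\[
t^{\frac{r-\beta}2}\|v(t)\|_r\les\|u\|_\beta+S\,t^{\frac{r-\beta}2}\int_0^t(t-t')^{-\frac{(r+\kappa)_+}2}(t')^{-\frac{\nu-\beta}2}dt'\les\|u\|_\beta+\tau^\theta S,
\]
where $2\theta=1-2\kappa+\min(\beta,-\kappa)>0$. The integral converges because $\nu+\kappa<2$ and $\nu-\beta<2$. Taking $r=\nu$ and $\tau$ small gives $S\les\|u\|_\beta$. Taking then $r=\alpha$ and multiplying by $e^{Y_\delta}$, we get
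\[
\|e^{-t\cH_\delta}u\|_\alpha\les t^{-\frac{\alpha-\beta}2}\|u\|_\beta,\qquad 0<t\le\tau .
\]
The semigroup property and the case $\alpha=\beta$ extend this to $t\le T$. By resolvent convergence and the uniform lower bound on $\cH_\delta$, we have $e^{-t\cH_\delta}u\to e^{-t\cH_0}u$ in $L^2$. So the estimate passes to the limit on each Littlewood--Paley block, and it holds for $\cH$.

For smooth $u$, the map $t\mapsto e^{-t\cH}u$ is continuous in $L^2\subset\Cc^{-1}$ and locally bounded for every norm $\|\cdot\|_{\alpha'}$ with $\alpha'<1$. By interpolation, it takes values in $\Cc^\alpha$ and is continuous there, for every $\alpha<1$. The density of smooth functions in $\Cc^\beta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:H}(iii)]
Let $\eta=(1-s)/2$. We use (ii), the embedding $H^{1/2}\subset\Cc^{-1/2}$, and (i) with the spectral theorem. For $t\le1$ they give
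\[
\|e^{-t\cH}g\|_\eta\les t^{-\frac\eta2-\frac14}\|e^{-t\cH/2}g\|_{H^{1/2}}\les t^{-\frac{1+s+\eta}2}\|g\|_{H^{-s}}=t^{-1+\frac{1-s}4}\|g\|_{H^{-s}} .
\]
For $t\ge1$ it follows that $\|e^{-t\cH}g\|_\eta\les\|e^{-(t-1)\cH}g\|_{H^{-s}}\les e^{-\lambda_0t}\|g\|_{H^{-s}}$. Integrating over $0<t<h$, we obtain for every $x$
\[
|\langle G_h(x,\cdot),g\rangle|\les(h\wedge1)^{\frac{1-s}4}\|g\|_{H^{-s}},
\]
which is the claim by duality.
\end{proof}

\appendix

\section{Standard estimates for the Laplace--Beltrami operator}\label{SEC:tools}

Take $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$. Set $Q_0=\chi_0(\Delta)$ and $Q_j=\chi_0(4^{-j}\Delta)-\chi_0(4^{1-j}\Delta)$ for $j\ge1$. As in \cite{EMR}, $\Cc^\alpha$ is the completion of $C^\infty(\M)$ for the norm $\|u\|_\alpha=\sup_j2^{j\alpha}\|Q_ju\|_{L^\infty}$, and $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_{L^2}$. In charts these are the Euclidean spaces \cite[Proposition 2.5]{ORT}, so (A2) and (A3) below reduce to the usual statements in \cite[Chapter 2]{BCD}.

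\smallskip
\noindent\textbf{(A1) Multipliers.} For $\chi\in\mathcal S(\R)$ and $0<h\le1$, the kernel $k_h$ of $\chi(h^2\Delta)$ satisfies $|k_h(x,y)|\les h^{-2}(1+\operatorname{dist}(x,y)/h)^{-3}$ \cite[Lemma 2.5]{ORTW}. Hence
\[
\sup_x\|k_h(x,\cdot)\|_{L^{p'}}\les h^{-2/p},\qquad 1\le p\le\infty .
\]
In particular the $\bP_N$ are uniformly bounded on $L^p$ and on $\Cc^\alpha$. The spectral theorem gives $\|(1-\bP_N)u\|_{H^s}\les N^{-\theta}\|u\|_{H^{s+\theta}}$ for $0\le\theta\le2$. By density, $\bP_N\to\mathrm{Id}$ strongly on $\Cc^\alpha$.

\smallskip
\noindent\textbf{(A2) Embeddings.} Bernstein's inequality reads $\|Q_ju\|_{L^\infty}\les2^{2j/r}\|Q_ju\|_{L^r}$. We have $H^s\subset\Cc^{s-1}$, $\Cc^\alpha\subset H^s$ for $s<\alpha$, and $H^{1-2/p}\subset L^p$ for $2\le p<\infty$. For $0<\alpha<1$, $\|\cdot\|_\alpha$ is equivalent to the H\"older norm. Smooth vector fields map $\Cc^{\alpha+1}$ to $\Cc^\alpha$, and $(1-\Delta)^{1/2}$ is an isomorphism between these spaces.

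\smallskip
\noindent\textbf{(A3) Products.} If $\alpha+\beta>0$, $s<\alpha$ and $s\le\beta$, then
\[
\|uv\|_{\alpha\wedge\beta}\les\|u\|_\alpha\|v\|_\beta,\qquad \|uv\|_{H^s}\les\|u\|_\alpha\|v\|_{H^\beta}.
\]

\smallskip
\noindent\textbf{(A4) Heat flow.} For $0<t\le1$ we have $\|e^{t\Delta}u\|_\alpha\les t^{-(\alpha-\beta)_+/2}\|u\|_\beta$ \cite[Lemma 2.6]{ORTW}. By the short-time expansion \cite[Chapter 2]{BGV}, the diagonal $p_t$ of the heat kernel is such that $p_t-\frac1{4\pi t}$ is bounded in $C^2(\M)$, uniformly in $t>0$.

\end{document}
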